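# COHESIVE FRACTURE SUBJECT TO FATIGUE: A SHORT PROOF OF THE EXISTENCE OF QUASISTATIC EVOLUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale, Lazzaroni, and Orlando proved existence and time-discrete approximation of quasistatic evolutions for a cohesive crack whose energy depends on the total variation in time of the opening. Their proof goes through a generalised evolution described by Young measures. We give a direct and elementary proof of their theorem in its full strength.

The new ingredient is an inequality, obtained by comparing two stable states with their midpoint. It bounds the squared elastic distance between the states in terms of the energy dissipated between them. The classical Helly theorem then gives compactness of the discrete displacements at all times, and no compactness is needed for the cumulated openings.

## CONTENTS

1. Introduction
2. Assumptions and statement of the main result
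3. Preliminary results about stable pairs
4. Discrete-time evolutions
5. Proof of the main result

## 1. INTRODUCTION

This paper concerns the quasistatic growth of a cohesive crack in a material that loses energy whenever the crack opening changes. In cohesive models, which go back to Barenblatt [3], the surface energy depends on the opening, so irreversibility has to be expressed through a memory variable. If this variable is the cumulated opening, many small loading cycles can break the material. This is a way of describing fatigue; see [1].

We consider the model analysed by Crismale, Lazzaroni, and Orlando in [8]. The displacement $u$ is a scalar function on a domain $\Omega$, and it may jump across a given interface $\Gamma$. The energy at time $t$ is

$$\frac12\int_{\Omega\setminus\Gamma}|\nabla u(t)|^2\,\mathrm dx+G(V_u(t)),\qquad G(V):=\int_\Gamma g(x,V)\,\mathrm d\mathcal H^{n-1},$$

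where $g(x,\cdot)$ is concave and bounded, and $V_u(t)$ is the variation of the jump $[u]$ up to time $t$. The process is driven by a Dirichlet datum $w(t)$. As in [10, 11], an evolution is required to be globally stable and to balance energy, and it is sought as a limit of solutions $(u_k,V_k)$ of incremental minimum problems.

There are two obstacles. Since $g$ is bounded, the energy gives no compactness for $V_k(t)$. Moreover, $V_u(t)$ depends on the whole past of $u$, so the displacements must converge at all times along a single subsequence.

In [8] these obstacles are overcome with the ordered space of Young measures of Cagnetti and Toader [5]. A selection principle in that space is applied to $V_k$ and to $V_k\pm[u_k]$. The limit jump is recovered from distribution functions, and the limit displacement from an auxiliary minimum problem. Stability and energy balance are proved first for a Young measure evolution, and then again for $(u,V_u)$. We know of no other proof of this theorem.

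Related difficulties arise when the memory variable is the maximal opening. Dal Maso and Zanini [9] introduce a tailored convergence for an auxiliary internal variable; see also [5] and, for laminates, [4, 15]. Crismale and Friedrich [7] recently treated an unprescribed crack path, for densities with an activation threshold. These works do not cover the fatigue model.

Our proof rests on the estimate

$$\|\nabla u(t)-\nabla u(s)\|_{L^2}^2\le\|\nabla w(t)-\nabla w(s)\|_{L^2}^2+4\big(G(V(t))-G(V(s))\big),\qquad s\le t. \tag{1.1}$$

It holds for discrete and continuous evolutions alike, and follows by adding two stability inequalities. Thus the displacement is controlled in time by the datum and by one bounded monotone real function. Helly's theorem for real functions then produces the limit $u(t)$ for every $t$. For the memory variable it suffices to observe that the minimum $V_k(t)\wedge V_u(t)$ converges to $V_u(t)$. Stability survives when the memory variable is lowered, so it passes directly to $(u(t),V_u(t))$. Neither Young measures nor an intermediate notion of solution are needed.

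Several ingredients come from earlier work. The fact that stability survives a decrease of the memory variable appears in [9, Remark 3.3] and, for the present model, in [8, (6.7)–(6.9)]. Both papers identify the memory variable by comparing energies ([9, Theorem 3.7], [8, Section 6]), and we do the same. The discrete estimates and the Riemann sum argument for the energy balance are standard [11]. The selection argument is the usual proof of Helly- and Ascoli-type theorems; compare [6] and [2, Proposition 3.3.1]. Deriving time regularity from stability is classical for uniformly convex problems [12], whereas here the incremental problems are not convex and solutions may jump in time. What appears to be new is (1.1), together with the direct passage to the limit that it allows.

Section 2 contains the assumptions and the theorem. The estimate (1.1) is proved in Section 3 and applied to the discrete evolutions in Section 4. The proof is completed in Section 5. No result of [8] is used.

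## 2. ASSUMPTIONS AND STATEMENT OF THE MAIN RESULT

**Notation.** We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega\setminus\Gamma;\mathbb R^n)$, and $a\wedge b:=\min\{a,b\}$. Relations between functions on $\Gamma$ hold $\mathcal H^{n-1}$-almost everywhere.

As in [8, Remark 3.7], measurable functions $V_k\colon\Gamma\to[0,\infty]$ *converge in measure* to $V$ if $\arctan V_k\to\arctan V$ in measure. Equivalently, every subsequence has a further subsequence converging to $V$ almost everywhere in $[0,\infty]$. For finite $V$ this is the usual notion.

**Reference configuration and boundary conditions.** Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz open set. It is cut by an $(n-1)$-dimensional Lipschitz manifold, whose part inside $\Omega$ we call $\Gamma$. We assume that $0<\mathcal H^{n-1}(\Gamma)<\infty$ and that $\Omega\setminus\Gamma$ is the union of two disjoint connected Lipschitz open sets $\Omega^\pm$. The Dirichlet boundary $\partial_D\Omega$ is relatively open in $\partial\Omega$, with $\mathcal H^{n-1}(\partial_D\Omega\cap\partial\Omega^\pm)>0$. For $w\in H^1(\Omega)$ let

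$$\mathscr A(w):=\{u\in H^1(\Omega\setminus\Gamma):u=w\text{ on }\partial_D\Omega\}.$$

The jump $[u]$ is the difference of the traces on $\Gamma$ from $\Omega^+$ and $\Omega^-$. The map $u\mapsto[u]$ is linear and compact from $H^1(\Omega\setminus\Gamma)$ to $L^2(\Gamma)$, and it vanishes on $H^1(\Omega)$. On the closed subspace $\mathscr A(0)$ we have the Poincaré inequality

$$\|\psi\|_{H^1(\Omega\setminus\Gamma)}\le C\|\nabla\psi\|. \tag{2.1}$$

The data of the problem are

$$w\in AC([0,T];H^1(\Omega)),\qquad u_0\in\mathscr A(w(0)),\qquad V_0\colon\Gamma\to[0,\infty]\text{ measurable}. \tag{2.2}$$

**Variation of jumps.** Every family of measurable functions from $\Gamma$ to $[0,\infty]$ has a least upper bound for the almost everywhere order, its *essential supremum*. This is the pointwise supremum of a suitable countable subfamily [14, Proposition VI-1-1]. For $u\colon[0,T]\to H^1(\Omega\setminus\Gamma)$ we set

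$$V_u(t):=V_0+\operatorname{ess\,sup}\Big\{\sum_{j=1}^m\big|[u(s_j)]-[u(s_{j-1})]\big|\ :\ m\in\mathbb N,\ 0=s_0\le\dots\le s_m=t\Big\}. \tag{2.3}$$

Appending the node $t$ to the partitions of $[0,s]$ shows that

$$V_u(t)\ge V_u(s)+\big|[u(t)]-[u(s)]\big|\qquad\text{for }s\le t. \tag{2.4}$$

**The surface energy density.** The function $g\colon\Gamma\times[0,\infty)\to[0,\infty)$ satisfies, for almost every $x$:

- $(g1)$ $g(x,\cdot)$ is continuous, and $g(\cdot,\xi)$ is measurable for every $\xi$;
- $(g2)$ $g(x,\cdot)$ is concave and $g(x,0)=0$;
- $(g3)$ $g(x,\xi)\to\kappa(x)\in[\kappa_1,\kappa_2]$ as $\xi\to\infty$, with constants $0<\kappa_1\le\kappa_2<\infty$.

With $g(x,\infty):=\kappa(x)$, the function $g(x,\cdot)$ is continuous and nondecreasing on $[0,\infty]$. The threshold of complete fracture is

$$\theta(x):=\inf\{\xi>0:g(x,\xi)=\kappa(x)\}\in(0,\infty].$$

For measurable $V\colon\Gamma\to[0,\infty]$ let $G(V):=\int_\Gamma g(x,V)\,\mathrm d\mathcal H^{n-1}$. The functional $G$ is nondecreasing and bounded. By dominated convergence, it is continuous under convergence in measure.

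**Definition of quasistatic evolution.**

**Definition 2.1.** Let $u\in H^1(\Omega\setminus\Gamma)$ and let $V\colon\Gamma\to[0,\infty]$ be measurable. The pair $(u,V)$ is *stable* if

$$\tfrac12\|\nabla u\|^2+G(V)\le\tfrac12\|\nabla u+\nabla\psi\|^2+G\big(V+|[\psi]|\big)\qquad\text{for every }\psi\in\mathscr A(0). \tag{2.5}$$

**Definition 2.2.** A map $u\colon[0,T]\to H^1(\Omega\setminus\Gamma)$ is a *quasistatic evolution* with data $(u_0,V_0,w)$ if $u(0)=u_0$ and, for every $t\in[0,T]$:

(GS) $u(t)\in\mathscr A(w(t))$ and $(u(t),V_u(t))$ is stable;

(EB) the energy $\mathcal E(t):=\frac12\|\nabla u(t)\|^2+G(V_u(t))$ satisfies

$$\mathcal E(t)=\mathcal E(0)+\int_0^t\langle\nabla u(s),\nabla\dot w(s)\rangle\,\mathrm ds.$$

This is [8, Definition 2.6], with the competitors written as $u(t)+\psi$.

**Statement of the main result.** Fix subdivisions $0=t_k^0<\dots<t_k^k=T$ whose mesh $h_k$ tends to zero, and put $w_k^i:=w(t_k^i)$. Starting from $(u_k^0,V_k^0):=(u_0,V_0)$, choose any

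$$u_k^i\in\operatorname*{argmin}_{v\in\mathscr A(w_k^i)}\Big\{\tfrac12\|\nabla v\|^2+G\big(V_k^{i-1}+\big|[v]-[u_k^{i-1}]\big|\big)\Big\}, \tag{2.6}$$

and set $V_k^i:=V_k^{i-1}+\big|[u_k^i]-[u_k^{i-1}]\big|$. Minimisers exist by the direct method: minimising sequences are bounded by (2.1), and the surface term is sequentially weakly continuous because the jump operator is compact.

For $t\in[0,T]$, let $\tau_k(t)=t_k^i$ be the last node not exceeding $t$, and define

$$u_k(t):=u_k^i,\qquad V_k(t):=V_k^i,\qquad w_k(t):=w_k^i.$$

Note that $w_k(t)\to w(t)$ strongly in $H^1(\Omega)$.

**Theorem 2.3** (Existence and approximation; [8, Theorem 2.9]). *Assume $(g1)$–$(g3)$ and (2.2), and let $(u_0,V_0)$ be stable. There are a quasistatic evolution $u$ with data $(u_0,V_0,w)$ and a subsequence, independent of $t$ and not relabelled, such that for every $t\in[0,T]$*

$$u_k(t)\to u(t)\quad\text{strongly in }H^1(\Omega\setminus\Gamma), \tag{2.7}$$

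$$V_k(t)\wedge\theta\to V_u(t)\wedge\theta\quad\text{in measure}. \tag{2.8}$$

*Furthermore, for every $t$ outside an at most countable set $E\subset[0,T]$, as $s\to t$,*

$$u(s)\to u(t)\quad\text{strongly in }H^1(\Omega\setminus\Gamma), \tag{2.9}$$

$$V_u(s)\wedge\theta\to V_u(t)\wedge\theta\quad\text{in measure}. \tag{2.10}$$

*Remark 2.4.* The statement in [8] also assumes that $g'(\cdot,0)\in L^\infty(\Gamma)$ and $V_0\ge|[u_0]|$. These two conditions play no role below.

## 3. PRELIMINARY RESULTS ABOUT STABLE PAIRS

Expanding the square, we rewrite (2.5) as

$$-\langle\nabla u,\nabla\psi\rangle-\tfrac12\|\nabla\psi\|^2\le G\big(V+|[\psi]|\big)-G(V)\qquad\text{for every }\psi\in\mathscr A(0). \tag{3.1}$$

**Lemma 3.1.**

(i) *If $(u,V)$ is stable and $W$ is measurable with $0\le W\le V$, then $(u,W)$ is stable.*

(ii) *If the pairs $(v_k,W_k)$ are stable, $v_k\rightharpoonup v$ in $H^1(\Omega\setminus\Gamma)$, and $W_k\to W$ in measure, then $(v,W)$ is stable.*

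*Proof.* For $a\in[0,\infty)$, the function $\xi\mapsto g(x,\xi+a)-g(x,\xi)$ is nonincreasing on $[0,\infty]$, because $g(x,\cdot)$ is concave and nondecreasing. So the right-hand side of (3.1) does not decrease when $V$ is replaced by $W$, which gives (i). For (ii), fix $\psi$ and pass to the limit on both sides of (3.1). $\square$

The next lemma is the key to the proof.

**Lemma 3.2** (Midpoint estimate). *For $i=1,2$, let $w_i\in H^1(\Omega)$, let $u_i\in\mathscr A(w_i)$, and let $(u_i,V_i)$ be stable. If $V_2\ge V_1+\big|[u_2]-[u_1]\big|$, then*

$$\|\nabla u_2-\nabla u_1\|^2\le\|\nabla w_2-\nabla w_1\|^2+4\big(G(V_2)-G(V_1)\big). \tag{3.2}$$

*Proof.* Set

$$\psi:=\tfrac12\big((u_2-u_1)-(w_2-w_1)\big)\in\mathscr A(0),\qquad a:=|[\psi]|.$$

By assumption $V_1+2a\le V_2$. In particular, $(u_2,V_1+a)$ is stable by Lemma 3.1(i). Apply (3.1) to $(u_1,V_1)$ with test function $\psi$, and to $(u_2,V_1+a)$ with test function $-\psi$:

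$$\begin{aligned}
-\langle\nabla u_1,\nabla\psi\rangle-\tfrac12\|\nabla\psi\|^2&\le G(V_1+a)-G(V_1),\\
\langle\nabla u_2,\nabla\psi\rangle-\tfrac12\|\nabla\psi\|^2&\le G(V_1+2a)-G(V_1+a).
\end{aligned}$$

Adding these and using $G(V_1+2a)\le G(V_2)$, we get

$$\langle\nabla(u_2-u_1-\psi),\nabla\psi\rangle\le G(V_2)-G(V_1).$$

Since $u_2-u_1-\psi=\frac12\big((u_2-u_1)+(w_2-w_1)\big)$, the left-hand side equals $\frac14\|\nabla u_2-\nabla u_1\|^2-\frac14\|\nabla w_2-\nabla w_1\|^2$. $\square$

We shall also need to recover the truncated memory variable from the energy density.

**Lemma 3.3.** *If $g(\cdot,W_k)\to g(\cdot,W)$ in $L^1(\Gamma)$, then $W_k\wedge\theta\to W\wedge\theta$ in measure.*

*Proof.* A concave nondecreasing function that takes the same value at two points is constant from the first point on. Hence $g(x,\cdot)$ is strictly increasing on $[0,\theta(x)]$, and it is a homeomorphism of this compact interval onto $[0,\kappa(x)]$. Moreover $g(x,\xi)=g(x,\xi\wedge\theta(x))$. Every subsequence has a further subsequence along which $g(\cdot,W_k)\to g(\cdot,W)$ almost everywhere. Along it, $W_k\wedge\theta\to W\wedge\theta$ almost everywhere. $\square$

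## 4. DISCRETE-TIME EVOLUTIONS

From now on the assumptions of Theorem 2.3 are in force. Put

$$\rho(h):=\frac12\sup_{|t-s|\le h}\|\nabla w(t)-\nabla w(s)\|\int_0^T\|\nabla\dot w(r)\|\,\mathrm dr,$$

so that $\rho(h)\to0$ as $h\to0$. For nodes $s_0\le\dots\le s_m$ in $[0,T]$ with steps at most $h$, we have

$$\frac12\sum_{j=1}^m\|\nabla w(s_j)-\nabla w(s_{j-1})\|^2\le\rho(h). \tag{4.1}$$

Let $D_k(t):=G(V_k(t))$ and $\mathcal E_k(t):=\frac12\|\nabla u_k(t)\|^2+D_k(t)$. The definition of $V_k$ and the triangle inequality give

$$V_k(t)\ge V_k(s)+\big|[u_k(t)]-[u_k(s)]\big|\qquad\text{for }s\le t. \tag{4.2}$$

**Proposition 4.1.** *For every $k$ and $t$, the pair $(u_k(t),V_k(t))$ is stable and*

$$\mathcal E_k(t)\le\mathcal E_k(0)+\int_0^{\tau_k(t)}\langle\nabla u_k(s),\nabla\dot w(s)\rangle\,\mathrm ds+\rho(h_k). \tag{4.3}$$

*Proof.* The initial pair is stable by assumption. For $i\ge1$, the minimum value in (2.6) is $\mathcal E_k(t_k^i)$. Stability follows by taking $v=u_k^i+\psi$ with $\psi\in\mathscr A(0)$, because

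$$V_k^{i-1}+\big|[u_k^i+\psi]-[u_k^{i-1}]\big|\le V_k^i+|[\psi]|.$$

The competitor $v=u_k^{i-1}+w_k^i-w_k^{i-1}$ has the same jump as $u_k^{i-1}$, and gives

$$\mathcal E_k(t_k^i)\le\mathcal E_k(t_k^{i-1})+\langle\nabla u_k^{i-1},\nabla w_k^i-\nabla w_k^{i-1}\rangle+\tfrac12\|\nabla w_k^i-\nabla w_k^{i-1}\|^2.$$

Summing over $i$ and using (4.1), we obtain (4.3). $\square$

**Proposition 4.2** (Compactness). *The functions $u_k(t)$ are bounded in $H^1(\Omega\setminus\Gamma)$, uniformly in $k$ and $t$. Along a subsequence independent of $t$, there are $u(t)\in\mathscr A(w(t))$ such that*

$$u_k(t)\rightharpoonup u(t)\quad\text{weakly in }H^1(\Omega\setminus\Gamma)\text{ for every }t\in[0,T]. \tag{4.4}$$

*Proof.* By Proposition 4.1 and (4.2), Lemma 3.2 applies at any two times:

$$\|\nabla u_k(t)-\nabla u_k(s)\|^2\le\|\nabla w_k(t)-\nabla w_k(s)\|^2+4|D_k(t)-D_k(s)|. \tag{4.5}$$

Since $G$ is bounded, the choice $s=0$ and (2.1) give the uniform bound. Since $u_k(t)-w_k(t)\in\mathscr A(0)$, every weak limit point of $u_k(t)$ lies in $\mathscr A(w(t))$.

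Helly's theorem states that a uniformly bounded sequence of nondecreasing real functions on $[0,T]$ has a pointwise convergent subsequence [13, Chapter VIII, §4]. We may therefore assume that $D_k\to\delta$ pointwise, with $\delta$ nondecreasing. Let $Q\subset[0,T]$ be a countable dense set containing the discontinuity points of $\delta$. By a diagonal argument, we may also assume that $u_k(q)$ has a weak limit $u(q)$ for every $q\in Q$.

Let $t\notin Q$ and let $z$ be any weak limit point of $u_k(t)$. By (4.5) and weak lower semicontinuity,

$$\|\nabla z-\nabla u(q)\|^2\le\|\nabla w(t)-\nabla w(q)\|^2+4|\delta(t)-\delta(q)|\qquad\text{for every }q\in Q.$$

The right-hand side tends to zero as $q\to t$, so $\nabla z=\lim_{Q\ni q\to t}\nabla u(q)$. As $z\in\mathscr A(w(t))$, this determines $z$ by (2.1). The bounded sequence $u_k(t)$ thus has only one weak limit point, and so it converges weakly. $\square$

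## 5. PROOF OF THE MAIN RESULT

We prove Theorem 2.3 for the subsequence and the map $u$ of Proposition 4.2. Clearly $u(0)=u_0$, $\mathcal E_k(0)=\mathcal E(0)$, and $u(t)$ is bounded in $H^1(\Omega\setminus\Gamma)$ uniformly in $t$.

**Proof of global stability.** Fix $t\in[0,T]$. We claim that

$$V_k(t)\wedge V_u(t)\to V_u(t)\quad\text{in measure}. \tag{5.1}$$

Choose countably many partitions of $[0,t]$ that realise the essential supremum in (2.3), and let $S$ be the countable set of their nodes. By (4.4), $[u_k(s)]\to[u(s)]$ in $L^2(\Gamma)$ for every $s$. Hence any subsequence has a further subsequence along which $[u_k(s)]\to[u(s)]$ almost everywhere for all $s\in S$. Along the latter, for each chosen partition $(s_j)$, iterating (4.2) gives

$$\liminf_kV_k(t)\ge V_0+\lim_k\sum_j\big|[u_k(s_j)]-[u_k(s_{j-1})]\big|=V_0+\sum_j\big|[u(s_j)]-[u(s_{j-1})]\big|.$$

Taking the supremum over these partitions, we find $\liminf_kV_k(t)\ge V_u(t)$ almost everywhere. This means that $V_k(t)\wedge V_u(t)\to V_u(t)$ almost everywhere. Since the first subsequence was arbitrary, (5.1) holds for the whole sequence.

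By Proposition 4.1 and Lemma 3.1(i), the pairs $\big(u_k(t),V_k(t)\wedge V_u(t)\big)$ are stable. By (4.4), (5.1), and Lemma 3.1(ii), so is $(u(t),V_u(t))$. This proves (GS). We also deduce from (5.1) that

$$G(V_u(t))=\lim_kG\big(V_k(t)\wedge V_u(t)\big)\le\liminf_kG(V_k(t)). \tag{5.2}$$

**Continuity in time.** The function $D(t):=G(V_u(t))$ is nondecreasing, so the set $E$ of its discontinuity points is at most countable. By (GS), (2.4), and Lemma 3.2,

$$\|\nabla u(t)-\nabla u(s)\|^2\le\|\nabla w(t)-\nabla w(s)\|^2+4|D(t)-D(s)|\qquad\text{for all }s,t\in[0,T]. \tag{5.3}$$

For $t\notin E$, this and (2.1), applied to $(u(t)-w(t))-(u(s)-w(s))$, yield (2.9). By monotonicity,

$$\big\|g(\cdot,V_u(s))-g(\cdot,V_u(t))\big\|_{L^1(\Gamma)}=|D(s)-D(t)|,$$

so (2.10) follows from Lemma 3.3.

**Proof of energy-dissipation balance.** Fix $t\in[0,T]$. By (4.4), $\langle\nabla u_k(s),\nabla\dot w(s)\rangle\to\langle\nabla u(s),\nabla\dot w(s)\rangle$ for almost every $s$. These functions are dominated by a constant times $\|\nabla\dot w(s)\|$. The limit is therefore integrable, and (4.3), (4.4), and (5.2) give

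$$\mathcal E(t)\le\liminf_k\mathcal E_k(t)\le\limsup_k\mathcal E_k(t)\le\mathcal E(0)+\int_0^t\langle\nabla u(s),\nabla\dot w(s)\rangle\,\mathrm ds. \tag{5.4}$$

For the converse inequality, let $t>0$ and $m\in\mathbb N$, and put $s_j:=jt/m$ and $z_j:=w(s_j)-w(s_{j-1})$. Test the stability (2.5) at time $s_{j-1}$ with $\psi=u(s_j)-z_j-u(s_{j-1})\in\mathscr A(0)$. By (2.4),

$$\mathcal E(s_{j-1})\le\tfrac12\|\nabla u(s_j)-\nabla z_j\|^2+G(V_u(s_j))=\mathcal E(s_j)-\langle\nabla u(s_j),\nabla z_j\rangle+\tfrac12\|\nabla z_j\|^2.$$

Set $\bar u_m(s):=u(s_j)$ for $s\in(s_{j-1},s_j]$. Summing over $j$ and using (4.1), we obtain

$$\mathcal E(t)\ge\mathcal E(0)+\int_0^t\langle\nabla\bar u_m(s),\nabla\dot w(s)\rangle\,\mathrm ds-\rho(t/m).$$

By (2.9), $\bar u_m(s)\to u(s)$ for every $s\in(0,t]\setminus E$. Letting $m\to\infty$, dominated convergence shows that $\mathcal E(t)$ is at least the last member of (5.4). Thus equality holds throughout (5.4). This proves (EB), and also that $\mathcal E_k(t)\to\mathcal E(t)$.

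**Approximation of the evolution.** By (4.4) and (5.2), each of the two terms of $\mathcal E_k(t)$ has lower limit at least the corresponding term of $\mathcal E(t)$. Since their sum converges to $\mathcal E(t)$, both terms converge:

$$\|\nabla u_k(t)\|\to\|\nabla u(t)\|,\qquad G(V_k(t))\to G(V_u(t)).$$

The first limit and (4.4) give $\nabla u_k(t)\to\nabla u(t)$ strongly in $L^2$. Then (2.7) follows from (2.1), applied to $(u_k(t)-w_k(t))-(u(t)-w(t))$.

The second limit, the identity $|a-b|=a+b-2(a\wedge b)$, and the monotonicity of $g(x,\cdot)$ give, by (5.2),

$$\big\|g(\cdot,V_k(t))-g(\cdot,V_u(t))\big\|_{L^1(\Gamma)}=G(V_k(t))+G(V_u(t))-2G\big(V_k(t)\wedge V_u(t)\big)\to0.$$

Lemma 3.3 now gives (2.8), and Theorem 2.3 is proved. $\square$

*Remark 5.1.* The proofs of (5.3), (2.9), and (2.10) use only (GS) and (2.4). These properties therefore hold for every quasistatic evolution, whether or not it is a limit of discrete ones. Summing (5.3) shows that every such evolution has bounded quadratic variation: for all $0\le s_0\le\dots\le s_m\le T$,

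$$\sum_{j=1}^m\|\nabla u(s_j)-\nabla u(s_{j-1})\|^2\le\Big(\int_0^T\|\nabla\dot w(s)\|\,\mathrm ds\Big)^2+4\kappa_2\,\mathcal H^{n-1}(\Gamma).$$

## REFERENCES

Statement and equation numbers in [8] and [9] refer to the arXiv versions.

[1] R. Abdelmoula, J.-J. Marigo, T. Weller, Construction d'une loi de fatigue à partir d'un modèle de forces cohésives: cas d'une fissure en mode III, *C. R. Mécanique* 337 (2009), 53–59.

[2] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[3] G. I. Barenblatt, The mathematical theory of equilibrium cracks in brittle fracture, *Adv. Appl. Mech.* 7 (1962), 55–129.

[4] E. Bonetti, C. Cavaterra, F. Freddi, F. Riva, On a phase-field model of damage for hybrid laminates with cohesive interface, arXiv:2007.08321.

[5] F. Cagnetti, R. Toader, Quasistatic crack evolution for a cohesive zone model with different response to loading and unloading: a Young measures approach, *ESAIM Control Optim. Calc. Var.* 17 (2011), 1–27.

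[6] V. V. Chistyakov, O. E. Galkin, Mappings of bounded $\Phi$-variation with arbitrary function $\Phi$, *J. Dynam. Control Systems* 4 (1998), 217–247.

[7] V. Crismale, M. Friedrich, Quasistatic evolution of cohesive-type fracture, arXiv:2607.02261 (2026).

[8] V. Crismale, G. Lazzaroni, G. Orlando, Cohesive fracture with irreversibility: quasistatic evolution for a model subject to fatigue, *Math. Models Methods Appl. Sci.* 28 (2018), 1371–1412; arXiv:1802.04098.

[9] G. Dal Maso, C. Zanini, Quasi-static crack growth for a cohesive zone model with prescribed crack path, *Proc. Roy. Soc. Edinburgh Sect. A* 137 (2007), 253–279; arXiv:math/0506353.

[10] G. A. Francfort, J.-J. Marigo, Revisiting brittle fracture as an energy minimization problem, *J. Mech. Phys. Solids* 46 (1998), 1319–1342.

[11] A. Mielke, T. Roubíček, *Rate-Independent Systems: Theory and Application*, Springer, 2015.

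[12] A. Mielke, F. Theil, On rate-independent hysteresis models, *NoDEA Nonlinear Differential Equations Appl.* 11 (2004), 151–189.

[13] I. P. Natanson, *Theory of Functions of a Real Variable*, Vol. I, Ungar, 1955.

[14] J. Neveu, *Discrete-Parameter Martingales*, North-Holland, 1975.

[15] F. Riva, Energetic evolutions for linearly elastic plates with cohesive slip, arXiv:2303.05842.
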